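\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}[1]{\noindent\textit{Proof#1.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Sharp estimates for the Magnus expansion\\ and its convergence at the critical norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Magnus series for $Y'=A(t)Y$ in a Hilbert space is known to converge when
$q=\pi^{-1}\int_0^t\|A(s)\|\,ds<1$. We prove that its $k$-th term has norm at most
$\frac{\pi^2}{4}\sqrt{2\pi/k}\,(1+O(1/k))\,q^k$, and that the constant is optimal.
We then settle the critical case $q=1$ in two settings. For matrices, the series
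converges if and only if $Y(t)$ has no nontrivial Jordan block at $-1$. For
skew-adjoint $A$, in any dimension, it always converges strongly. The worst-case
truncation error is determined up to absolute constants, both in general and for
unitary evolutions.
\end{abstract}

\section{Introduction}\label{sec.1}

Let $A$ be a Bochner integrable function whose values are bounded operators on a
complex Hilbert space $\cH$. Magnus \cite{magnus} proposed to write the solution of
\begin{equation}\label{eq.1.1}
 \frac{dY}{dt}=A(t)Y,\qquad Y(0)=I,
\end{equation}
as $Y=\exp\Omega$, where
\begin{equation}\label{eq.1.2}
 \Omega=\sum_{k=1}^\infty\Omega_k
 =\int_0^tA(t_1)\,dt_1+\frac12\int_0^tdt_1\int_0^{t_1}dt_2\,[A(t_1),A(t_2)]+\cdots .
\end{equation}
All the terms are built from commutators. Hence, if $A$ is skew-adjoint, every
truncation of (\ref{eq.1.2}) gives a unitary approximation of $Y$. This accounts for
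the wide use of the expansion in quantum mechanics and in numerical integration
\cite{bcor}.

We need only the following standard description of the terms. If $Y(t;\eps)$ is the
solution of (\ref{eq.1.1}) with $\eps A$ in place of $A$, then
\begin{equation}\label{eq.1.3}
 \log Y(t;\eps)=\sum_{k=1}^\infty\eps^k\,\Omega_k
\end{equation}
for small $\eps\in\mathbb C$. Throughout, $\log$ is the principal logarithm, the time
$t$ is fixed, and
\[
 q=\frac1\pi\int_0^t\|A(s)\|\,ds,\qquad S_N=\Omega_1+\cdots+\Omega_N .
\]
The series converges when $q<1$ \cite{mn,casas,lakos2}, and the threshold cannot be
raised. This leaves two questions.
\begin{itemize}
\item How large can $\Omega_k$ and the error $\Omega-S_N$ be for a given $q$?
\item For which $A$ does the series converge at the threshold $q=1$?
\end{itemize}
The questions are linked, because convergence at $q=1$ requires a bound on
$\Omega_k$ that tends to zero there.

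Section \ref{sec.2} recalls what is known. In section \ref{sec.3} we express
$\Omega_k$ through the Green function of $d/ds$ with antiperiodic boundary conditions,
and obtain an asymptotically exact answer to the first question. In section
\ref{sec.4} we answer the second for all matrices and for all skew-adjoint operators,
and show that unitary evolutions obey a better error bound. Each of these two
sections ends with examples proving that its estimates are sharp. Section
\ref{sec.5} discusses the results and their limits.

The letter $C$ denotes positive absolute constants, which may change from line to
line. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$.

\section{Convergence and size of the Magnus series: previous results}\label{sec.2}

\subsection{On the convergence domain}

In a general Banach algebra the series converges when $\int_0^t\|A\|<2$ \cite{mo},
and this constant is optimal \cite{lakos1}. Hilbert spaces allow more. Moan and
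Niesen \cite{mn} proved convergence for real matrices with $q<1$. Casas \cite{casas},
using ideas of Moan and Mityagin, extended this to Hilbert spaces, assuming $Y$ normal
in infinite dimension. Lakos \cite{lakos2} gives the theorem without that assumption.

At $q=1$ the series may diverge: in a real $2\times2$ example of Moan (see
\cite{mn}), $Y$ is a Jordan block with eigenvalue $-1$. Moan and Niesen conjectured
that divergence is governed by defective collisions of eigenvalues of $Y(t;\eps)$,
and a partial criterion of this kind, for the radius of convergence of
(\ref{eq.1.3}), is given in \cite{casas}.

The closest earlier work on the critical case is \cite{lakos2}. There it is proved
that for \emph{piecewise constant} matrix functions with $q=1$ the radius of
convergence of (\ref{eq.1.3}) exceeds $1$. It also follows from that paper that the
series is Abel summable when $q=1$ and $-1$ is outside the spectrum of $Y$, and
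several counterexamples are given, including skew-Hermitian ones.

\subsection{On the size of the terms}

Lakos \cite{lakos2} (see also \cite[Section 1]{lakos2a}) proved that
\begin{equation}\label{eq.2.1}
 \|\Omega\|\le\pi\sqrt{\frac{1+q}{1-q}}+O(1)\qquad(q\uparrow1),
\end{equation}
showed that the leading term is attained, and also estimated the individual terms.
Cauchy's inequality turns (\ref{eq.2.1}) into $\|\Omega_k\|=O(k^{1/2}q^k)$, whereas
the terms in his extremal example are of order $k^{-1/2}q^k$. We know of no earlier
upper bound of the latter order.

More recently, Apel, Cubitt and Onorati \cite{aco} obtained
$\|\Omega_k\|\le Ck^{-3/2}(\pi q/\xi)^k$, with $\xi=1.0868\ldots$, and a corresponding
truncation bound for $\pi q<\xi$. Their argument uses only the inequality
$\|[X,Y]\|\le2\|X\|\,\|Y\|$. In a Hilbert space it loses the factor $(\pi/\xi)^k$.

\section{A sharp estimate for the terms of the Magnus series}\label{sec.3}

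\subsection{General formulation}

Let $\Theta_k$ be the least constant such that $\|\Omega_k\|\le\Theta_kq^k$ for all
$\cH$ and all $A$.

\begin{theorem}\label{th.terms}
For every $k\ge2$,
\begin{equation}\label{eq.3.1}
 \|\Omega_k\|\le\frac{\pi^{5/2}}{4}\,
 \frac{\Gamma(\frac{k-1}2)}{\Gamma(\frac k2)}\;q^k .
\end{equation}
This bound is asymptotically optimal: as $k\to\infty$, both the constant in
(\ref{eq.3.1}) and $\Theta_k$ are equal to
\[
 \frac{\pi^2}{4}\sqrt{\frac{2\pi}{k}}\,\Big(1+O\Big(\frac1k\Big)\Big).
\]
\end{theorem}

We first normalize the problem. Assume $q>0$ and take $q^{-1}\int_0^s\|A\|$ as a new
time variable. This leaves $Y(t;\eps)$, and hence $\Omega_k$, unchanged, and replaces
$A$ by a function on $[0,\pi]$ whose norm is $q$ almost everywhere. After dividing
$A$ by $q$, we may suppose in the proofs that
\begin{equation}\label{eq.norm}
 t=\pi,\qquad\|A(s)\|\le1 .
\end{equation}
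The original problem then corresponds to $\eps=q$. We write $Y_\eps=Y(\pi;\eps)$. By
Gronwall's lemma, $\|Y(s;\eps)^{\pm1}\|\le\e^\pi$ for $|\eps|\le1$.

Regard $A$ as a multiplication operator on $L^2=L^2([0,\pi];\cH)$. Let $D=d/ds$ act
on the functions $u\in H^1([0,\pi];\cH)$ with $u(\pi)=-u(0)$. It is skew-adjoint, and
$L^2$ is the orthogonal sum of its eigenspaces $\e^{ins}\cH$ with $n$ odd. For
$c\in\R$ put
\[
 G_c=(D+c)^{-1},\qquad T_c=G_cA,\qquad
 (V_cx)(s)=\frac{\e^{-c(s-\pi/2)}}{2\cosh(\pi c/2)}\,x\quad(x\in\cH).
\]
Then $G_c$ is normal and
\begin{equation}\label{eq.T}
 \|T_c\|\le\|G_c\|=(1+c^2)^{-1/2}.
\end{equation}
On $-1\le c\le1$, the operators $T_c$ and $V_c:\cH\to L^2$ are smooth in $c$, with
first derivatives bounded by $C$.

\begin{lemma}\label{lem.V}
$\|V_c\|^2\le\frac\pi4(1+c^2)^{-1/2}$.
\end{lemma}

\pf{ of Lemma \ref{lem.V}} With $z=\pi c/2$, direct integration gives
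$\|V_c\|^2=\frac\pi4\,\frac{\tanh z}{z}$. Differentiating the partial fraction
expansion of $\coth z$, we find
\[
 \frac1{z^2}-\frac1{\sinh^2z}=\sum_{n\ge1}\frac{2(n^2\pi^2-z^2)}{(n^2\pi^2+z^2)^2}\le\frac13 .
\]
Hence $z^2\coth^2z\ge1+\frac23z^2\ge1+c^2$.\eop

The next lemma starts from the resolvent formula for the logarithm, which was applied
to the Magnus series by Mielnik and Pleba\'nski \cite{mp} and developed by Lakos
\cite{lakos1}. The additional step is to insert the weight $\e^{-cs}$, which turns the
kernel of their method into the normal operator $G_c$. This is the antiperiodic Green
function familiar from the theory of fermions at finite temperature.

\begin{lemma}\label{lem.rep}
Assume (\ref{eq.norm}).
\begin{itemize}
\item[(a)] Let $|\eps|\le1$ and $c\in\R$, with $|\eps|<1$ or $c\ne0$. Then
$I+\e^{-\pi c}Y_\eps$ is invertible and
\begin{equation}\label{eq.green}
 \big((I-\eps T_c)^{-1}V_cx\big)(s)=\e^{-cs}\,Y(s;\eps)\,(I+\e^{-\pi c}Y_\eps)^{-1}x .
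\end{equation}
\item[(b)] For $|\eps|<1$, the series (\ref{eq.1.3}) converges to
$\Omega(\eps):=\log Y_\eps$, and
\begin{equation}\label{eq.rep}
 \Omega_k=\pi\int_\R V_{-c}^*\,A\,T_c^{\,k-1}\,V_c\,dc\qquad(k\ge1).
\end{equation}
\end{itemize}
\end{lemma}

\pf{ of Lemma \ref{lem.rep}} (a) The function $v=V_cx$ satisfies $v'+cv=0$ and
$v(0)+v(\pi)=x$. So the equation $(I-\eps T_c)u=V_cx$ is equivalent to
\[
 u'+cu=\eps Au,\qquad u(0)+u(\pi)=x .
\]
This in turn means that $u(s)=\e^{-cs}Y(s;\eps)y$ with $(I+\e^{-\pi c}Y_\eps)y=x$. By
(\ref{eq.T}) there is exactly one solution $u$ for each $x$, which proves (a).

(b) The operator $Y_\eps$ is invertible, so by (a) it has no spectrum in
$(-\infty,0]$. Therefore
\[
 \log Y_\eps=\pi\int_\R\frac{1}{1+\e^{\pi c}}\,(Y_\eps-I)(I+\e^{-\pi c}Y_\eps)^{-1}\,dc .
\]
With $u$ and $y$ as above, $(Y_\eps-I)y=\eps\int_0^\pi\e^{cs}A(s)u(s)\,ds$. Since
$\e^{cs}/(1+\e^{\pi c})$ is the kernel of $V_{-c}^*$, we obtain
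\[
 \log Y_\eps=\pi\eps\int_\R V_{-c}^*\,A\,(I-\eps T_c)^{-1}V_c\,dc .
\]
Expand the inverse in powers of $\eps$. The first term,
$V_{-c}^*AV_c=\Omega_1/(4\cosh^2(\pi c/2))$, is integrable. For $k\ge2$, (\ref{eq.T})
and Lemma \ref{lem.V} give
\begin{equation}\label{eq.major}
 \|V_{-c}^*AT_c^{k-1}V_c\|\le\frac\pi4(1+c^2)^{-k/2}.
\end{equation}
We may thus integrate term by term and compare with (\ref{eq.1.3}).\eop

We note a consequence of (\ref{eq.green}) for later use. For $\eps$ and $c$ as in (a),
with $|c|\le1$,
\begin{equation}\label{eq.compare}
 \|(I+\e^{-\pi c}Y_\eps)^{-1}x\|\le C\,\|(I-\eps T_c)^{-1}V_cx\| .
\end{equation}

\pf{ of Theorem \ref{th.terms}} Combine (\ref{eq.rep}) and (\ref{eq.major}) with
\[
 \int_\R(1+c^2)^{-k/2}dc=\sqrt\pi\,\frac{\Gamma(\frac{k-1}2)}{\Gamma(\frac k2)}
 =\sqrt{\frac{2\pi}k}\,\Big(1+O\Big(\frac1k\Big)\Big).
\]
This gives (\ref{eq.3.1}) and the upper bound for $\Theta_k$. The lower bound is
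proved in Example 1 below.\eop

\begin{theorem}\label{th.error}
For $0<q<1$ and $N\ge1$, the supremum of the truncation error over all $\cH$ and all
$A$ with this value of $q$ satisfies
\begin{equation}\label{eq.error}
 \sup\|\Omega-S_N\|\asymp\frac{q^{N+1}}{\sqrt{(1-q)\,(1+N(1-q))}} .
\end{equation}
The same holds for the supremum over $2\times2$ matrices.
\end{theorem}

\pf{} By Theorem \ref{th.terms}, the error is at most
$Cq^{N+1}\sum_{j\ge0}q^j(N+j)^{-1/2}$. The sum is bounded both by
$N^{-1/2}(1-q)^{-1}$ and by $C(1-q)^{-1/2}$. This gives the upper bound. The lower
bound is proved in Example 2.\eop

\subsection{Examples}\label{sec.ex1}

\noindent\textbf{Example 1}. Let $k\ge3$ and let $e_0,\ldots,e_k$ be the standard
basis of $\mathbb C^{k+1}$. Put $n_0=n_k=0$ and $n_j=(-1)^{j-1}$ for $0<j<k$. For
$0\le s\le\pi$ define
\[
 A(s)e_{j-1}=\e^{i(n_j-n_{j-1})s}e_j\quad(1\le j\le k),\qquad A(s)e_k=0 .
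\]
Then $\|A(s)\|=1$, so $q=1$. We have
\[
 V_ce_0=\sum_{m\in\mathbb Z}\frac{\tanh(\pi c/2)}{\pi(c+2im)}\,\e^{2ims}e_0,\qquad
 V_{-c}^*(\e^{2ims}e_k)=\frac{\tanh(\pi c/2)}{c+2im}\,e_k .
\]
For $0<j<k$, the function $T_c^j(\e^{2ims}e_0)$ is a multiple of the eigenfunction
$\e^{i(2m+n_j)s}e_j$ of $D$. Hence (\ref{eq.rep}) gives
\[
 \langle\Omega_ke_0,e_k\rangle=\sum_{m\in\mathbb Z}\int_\R
 \frac{\tanh^2(\pi c/2)}{(c+2im)^2}\prod_{j=1}^{k-1}\frac{1}{c+i(2m+n_j)}\,dc .
\]
If $m\ne0$, each denominator in the product has modulus at least $1$, and any two
consecutive ones multiply to a number of modulus at least $\max(3,1+c^2)$. So the
terms with $m\ne0$ contribute $O(3^{-k/2})$ in total. For $m=0$ we discard the odd
part of the integrand, and find that the integral has modulus
\[
 \int_\R\frac{\tanh^2(\pi c/2)}{c^2}\,(1+c^2)^{-\lfloor k/2\rfloor}dc
 =\frac{\pi^2}4\sqrt{\frac{2\pi}k}\,\Big(1+O\Big(\frac1k\Big)\Big).
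\]
Here we used $c^{-2}\tanh^2(\pi c/2)=\pi^2/4+O(c^2)$. This completes the proof of
Theorem \ref{th.terms}.

\medskip

\noindent\textbf{Example 2}. Consider the two-level system in a rotating field, which
also appears in \cite{casas}. In terms of Pauli matrices, for $0<\phi\le\pi/2$ and
$0\le s\le\pi$, let
\[
 A_\phi(s)=i\,\e^{is\sigma_z}(\cos\phi\,\sigma_z+\sin\phi\,\sigma_x)\,\e^{-is\sigma_z}.
\]
This matrix is skew-Hermitian and has norm $1$. Put
\[
 X=(1-\eps\cos\phi)\sigma_z-\eps\sin\phi\,\sigma_x,\qquad
 w(\eps)=\sqrt{1-2\eps\cos\phi+\eps^2}.
\]
Then $X^2=w^2I$ and $Y(s;\eps)=\e^{is\sigma_z}\e^{-isX}$. For $|\eps|<1$ it follows
that $Y_\eps=-\e^{-i\pi X}=\e^{i\pi X/w}\e^{-i\pi X}$, and so
\begin{equation}\label{eq.ex2}
 \Omega(\eps)=i\pi\Big(\frac1{w(\eps)}-1\Big)X .
\end{equation}

Take $\phi=\pi/2$ and set $g_j=4^{-j}\binom{2j}{j}\asymp j^{-1/2}$. For $j\ge1$,
\begin{equation}\label{eq.ex2b}
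 \Omega_{2j}=i\pi(-1)^jg_j\,\sigma_z,\qquad\Omega_{2j+1}=-i\pi(-1)^jg_j\,\sigma_x .
\end{equation}
Thus one fixed $2\times2$ matrix function already attains the order $k^{-1/2}$. The
norm of a matrix is at least the modulus of each of its Pauli coefficients. Hence,
with $j=\lfloor(N+1)/2\rfloor$,
\begin{equation}\label{eq.ex2c}
 \Big\|\sum_{k>N}\eps^k\Omega_k\Big\|\ge\pi|\eps|^{N+1}\Big|\sum_{l\ge0}(-\eps^2)^lg_{j+l}\Big| .
\end{equation}
For $\eps=iq$ all the summands are positive. Keeping those with $l\le1/(1-q)$ gives
the lower bound in (\ref{eq.error}). Up to a unitary change of basis, $iA_{\pi/2}$ is
the extremal example of Lakos for (\ref{eq.2.1}).

\section{Convergence of the Magnus series at the critical norm}\label{sec.4}

\subsection{Main result on convergence}

By Theorem \ref{th.terms}, the terms tend to zero even when $q=1$. The next theorem
shows that whether the series converges can then be read off from $Y$ alone.

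\begin{theorem}\label{th.crit}
Suppose that $\int_0^t\|A(s)\|\,ds\le\pi$.
\begin{itemize}
\item[(a)] If $-1$ is outside the spectrum of $Y(t)$, or is a simple pole of its
resolvent, then the Magnus series converges in norm and its sum satisfies
$\exp\Omega=Y(t)$.
\item[(b)] If $-1$ is a pole of order at least two, then the partial sums are
unbounded.
\end{itemize}
In particular, for matrices the series converges if and only if $Y(t)$ has no Jordan
block of size greater than one with eigenvalue $-1$.
\end{theorem}

The two cases are also exhaustive when all the $A(s)$ are compact, since $Y(t)-I$ is
then compact. For $q<1$ the theorem follows from Lemma \ref{lem.rep}, so we assume
(\ref{eq.norm}) and $Y(t)=Y_1$. We need two lemmas.

\begin{lemma}\label{lem.ext}
Under the hypothesis of Theorem \ref{th.crit}(a), $\Omega(\eps)$ extends analytically
to a neighbourhood of $\eps=1$.
\end{lemma}

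\pf{ of Lemma \ref{lem.ext}} By Lemma \ref{lem.rep}(a), $-1$ is the only possible
point of the spectrum of $Y_1$ in $(-\infty,0]$. For $\eps$ near $1$, let $\Pi_\eps$
be the Riesz projection of $Y_\eps$ associated with a small circle around $-1$. It is
analytic in $\eps$, and by hypothesis $Y_1\Pi_1=-\Pi_1$. Therefore
\[
 L(\eps)=\log\big(Y_\eps(I-\Pi_\eps)+\Pi_\eps\big),\qquad
 M(\eps)=\log\big(I-\Pi_\eps-Y_\eps\Pi_\eps\big)
\]
are analytic near $\eps=1$, and $M(1)=0$. Hence
\[
 K(\eps)=\frac{M(\eps)}{1-\eps}+i(I-\Pi_\eps)
\]
is analytic there too. We claim that $K(1)$ has no real spectrum.

Fix $\nu\in\R$, let $\delta=1-\eps>0$ be small, and put $c=\delta\nu/\pi$. On the
range of $\Pi_\eps$ we have
\[
 I+\e^{-\pi c}Y_\eps=I-\e^{\delta(K(\eps)-\nu)}=-\delta\,(K(\eps)-\nu)\,(I+O(\delta)).
\]
By (\ref{eq.T}) and (\ref{eq.compare}), the left-hand side has an inverse of norm at
most $C/\delta$. On the kernel of $\Pi_\eps$ we have $K(\eps)-\nu=i-\nu$. So
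$(K(\eps)-\nu)^{-1}$ stays bounded as $\eps\uparrow1$, and $K(1)-\nu$ is invertible.
This proves the claim.

Consequently, applying the locally constant function
$z\mapsto\operatorname{sgn}\operatorname{Im}z$ to $K(\eps)$ defines an operator
$\Sigma(\eps)$ that is analytic near $\eps=1$. For small nonreal $\mu$ one has
$\log(-\e^\mu)=\mu-i\pi\operatorname{sgn}\operatorname{Im}\mu$. Thus, for real
$\eps<1$ close to $1$,
\[
 \Omega(\eps)=L(\eps)+M(\eps)-i\pi\,\Sigma(\eps)\Pi_\eps .
\]
The right-hand side is the required extension.\eop

\begin{lemma}\label{lem.L2}
If $\Omega(\eps)$ is bounded on $0<\eps<1$, then for every $x\in\cH$
\begin{equation}\label{eq.L2}
 \int_{-1}^1c^2\,\|(I+\e^{-\pi c}Y_1)^{-1}x\|^2\,dc<\infty .
\end{equation}
\end{lemma}

\pf{ of Lemma \ref{lem.L2}} For $0<\eps<1$ put
$F_c=(D+c-\eps A)^{-1}=(I-\eps T_c)^{-1}G_c$. We first show that $\int_{-1}^1F_c\,dc$
is bounded uniformly in $\eps$.

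The Floquet factor $Z(s)=Y(s;\eps)\,\e^{-s\Omega(\eps)/\pi}$ satisfies
$Z(0)=Z(\pi)=I$. By hypothesis, $Z$ and $Z^{-1}$ are bounded uniformly in $\eps$.
Since $Z'=\eps AZ-Z\Omega(\eps)/\pi$, we have
\[
 F_c=Z\,\big(D+c-\Omega(\eps)/\pi\big)^{-1}Z^{-1}.
\]
The spectrum of $\Omega(\eps)/\pi$ lies in the strip $|\operatorname{Im}z|<1$. Hence,
for odd $n$,
\[
 \lim_{R\to\infty}\int_{-R}^R\big(in+c-\Omega(\eps)/\pi\big)^{-1}dc=-i\pi\operatorname{sgn}(n)\,I .
\]
Let $f$ be a finite sum of eigenfunctions of $D$. It follows that
$\int_{-R}^RF_cZf\,dc$ has a limit of norm at most $\pi\|Z\|\,\|f\|$.

On the other hand, $\|F_c-G_c\|\le Cc^{-2}$ for $|c|\ge1$, and
$\|\int_{1\le|c|\le R}G_c\,dc\|\le\pi$. So the integral of $F_c$ over $1\le|c|\le R$
has norm at most $C$. Subtracting, and using the density of the functions $Zf$, we get
\[
 \Big\|\int_{-1}^1F_c\,dc\Big\|\le\pi\|Z\|\,\|Z^{-1}\|+C .
\]
As $(I-\eps T_c)^{-1}=I+\eps F_cA$, the integral $\int_{-1}^1(I-\eps T_c)^{-1}dc$ is
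also bounded uniformly in $\eps$.

Now let $v=V_0x$ and $u_c=(I-\eps T_c)^{-1}v$. For $|c|\le1$,
\[
 \operatorname{Re}\langle u_c,v\rangle=\operatorname{Re}\langle u_c,(I-\eps T_c)u_c\rangle
 \ge(1-\|T_c\|)\,\|u_c\|^2\ge\frac{c^2}4\,\|u_c\|^2 .
\]
Integrate in $c$ and let $\eps\uparrow1$. Fatou's lemma gives
\[
 \int_{-1}^1c^2\,\|(I-T_c)^{-1}V_0x\|^2\,dc<\infty .
\]
We may replace $V_0$ by $V_c$ here, because $\|V_c-V_0\|\le C|c|$ and
$\|(I-T_c)^{-1}\|\le4c^{-2}$. Then (\ref{eq.compare}) yields (\ref{eq.L2}).\eop

\pf{ of Theorem \ref{th.crit}} (a) We use the Fatou--Riesz theorem
\cite[Chapter 11]{remmert}: if $a_k\to0$ and $f(\eps)=\sum a_k\eps^k$ extends
analytically to a neighbourhood of $1$, then $\sum a_k$ converges to $f(1)$. Its
proof uses only the triangle inequality and the maximum principle, so it holds for
coefficients in a Banach space. The two hypotheses are supplied by Theorem
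\ref{th.terms} and Lemma \ref{lem.ext}. Letting $\eps\uparrow1$ in
$\exp\Omega(\eps)=Y_\eps$ gives $\exp\Omega=Y_1$.

(b) If the partial sums were bounded, then
$\Omega(\eps)=(1-\eps)\sum_{k\ge1}\eps^kS_k$ would be bounded on $(0,1)$, and
(\ref{eq.L2}) would hold. But at a pole of order at least two there is an $x$ for
which the integrand in (\ref{eq.L2}) exceeds a positive multiple of $c^{-2}$ near
$c=0$. This is a contradiction.\eop

\begin{corollary}\label{cor.abs}
For matrices with $q\le1$, the Magnus series converges absolutely if and only if none
of the matrices $Y(t;\eps)$, $|\eps|=1$, has a Jordan block of size greater than one
at $-1$. In that case the radius of convergence of (\ref{eq.1.3}) exceeds $1$.
\end{corollary}

\pf{} Apply Lemma \ref{lem.ext} and Theorem \ref{th.crit}(b) to $\eps A$ for each
$|\eps|=1$.\eop

\subsection{Unitary evolutions}

A unitary matrix is diagonalizable, so Theorem \ref{th.crit} covers every quantum
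system with finitely many levels and $q\le1$. In infinite dimension $-1$ need not be
isolated in the spectrum, and a different argument is needed.

\begin{theorem}\label{th.unit}
Let $\cH$ have any dimension, let every $A(s)$ be skew-adjoint, and suppose that
$\int_0^t\|A(s)\|\,ds\le\pi$. Then the Magnus series converges in the strong operator
topology, its sum satisfies $\exp\Omega=Y(t)$, and for all $N\ge1$
\begin{equation}\label{eq.uerror}
 \|\Omega-S_N\|\le\frac{C\,q^{N+1}}{\sqrt{1+N(1-q)}} .
\end{equation}
For every $N\ge1$ and $0<q\le1$, this bound is attained, up to an absolute constant,
by $2\times2$ matrices. If $q=1$ and $\dim\cH=\infty$, the series need not converge
in norm.
\end{theorem}

Thus the factor $(1-q)^{-1/2}$ in (\ref{eq.error}) disappears for unitary evolutions.
The reason is a cancellation between consecutive terms, which we prove by an
integration by parts in $c$. In the next three lemmas we assume (\ref{eq.norm}) and
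$A^*=-A$.

\begin{lemma}\label{lem.parts}
For $n\ge1$ and $|c|\le1$,
\[
 \big\|(I-T_c^2)\,\partial_c(T_c^n)-2cn\,T_c^{n+2}\big\|\le5 .
\]
\end{lemma}

\pf{ of Lemma \ref{lem.parts}} We omit the subscript $c$. Since $\partial_cT=-GT$,
\[
 \partial_c(T^n)=-WT,\qquad W=\sum_{j=0}^{n-1}T^jG\,T^{n-1-j}.
\]
Put $Q=(I-GG^*)^{1/2}$ and $\Delta=(I-T^*T)^{1/2}$. We have $G+G^*=2cGG^*$, and
$A^*=-A$ gives $TG^*=-GT^*$. Therefore
\[
 TGT=2c\,TGG^*T+GT^*T=G+2c\,T^2-2c\,TQ^2T-G\Delta^2 .
\]
Multiply by $T^j$ on the left and by $T^{n-1-j}$ on the right, and sum over $j$. This
gives
\begin{equation}\label{eq.W}
 TWT-W=2cn\,T^{n+1}-2c\,E_1-E_2,
\end{equation}
where
\[
 E_1=\sum_{j=0}^{n-1}T^{j+1}Q^2\,T^{n-j},\qquad
 E_2=\sum_{j=0}^{n-1}T^jG\Delta^2\,T^{n-1-j}.
\]
The operators $G$ and $A$ are contractions, and $G$ is normal and commutes with $Q$.
So for all $u,v\in L^2$,
\begin{align*}
 \|QTu\|^2&\le\|QAu\|^2=\|Au\|^2-\|Tu\|^2\le\|u\|^2-\|Tu\|^2,\\
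 \|Qv\|^2&=\|v\|^2-\|G^*v\|^2\le\|v\|^2-\|T^*v\|^2,\\
 \|\Delta u\|^2&=\|u\|^2-\|Tu\|^2,\\
 \|\Delta G^*v\|^2&=\|G^*v\|^2-\|GT^*v\|^2=\|G^*v\|^2-\|G^*T^*v\|^2 .
\end{align*}
Replace $u$ by $T^ju$ and $v$ by $T^{*j}v$, and sum over $j\ge0$. Each right-hand
side telescopes to at most $\|u\|^2$ or $\|v\|^2$. The Cauchy--Schwarz inequality,
applied to $\langle E_1u,v\rangle$ and $\langle E_2u,v\rangle$, now gives
$\|E_1\|\le1$ and $\|E_2\|\le1$.

Finally, $TW-WT=T^nG-GT^n$ has norm at most $2$, and
\[
 (I-T^2)\,\partial_c(T^n)=(T^2-I)WT=\big[(TWT-W)+T(TW-WT)\big]\,T .
\]
Inserting (\ref{eq.W}) proves the lemma.\eop

\begin{lemma}\label{lem.block}
For all $N,m\ge1$, $\ \|S_{N+m}-S_N\|\le C\sqrt{m/N}$.
\end{lemma}

\pf{ of Lemma \ref{lem.block}} By Theorem \ref{th.terms} we may assume $N\ge3$. As
$D-A$ is skew-adjoint, for $c\ne0$ we have
\begin{equation}\label{eq.res}
 \|(I-T_c)^{-1}\|=\|I+(D-A+c)^{-1}A\|\le1+\frac1{|c|}.
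\end{equation}
For $0<h\le1$ define
\[
 J_N(h)=\pi\int_{|c|\ge h}V_{-c}^*\,A\,T_c^N(I-T_c)^{-1}V_c\,dc .
\]
We claim that $\|J_N(h)\|\le C/(Nh)$.

By (\ref{eq.T}), (\ref{eq.res}) and Lemma \ref{lem.V}, the region $|c|\ge1$
contributes at most $C\int_1^\infty c^{-N-1}dc=C/N$. For $h\le|c|\le1$, Lemma
\ref{lem.parts} with $n=N-2$, together with (\ref{eq.res}), gives
\[
 \Big\|T_c^N(I-T_c)^{-1}-\frac{I+T_c}{2cn}\,\partial_c(T_c^n)\Big\|\le\frac{5}{nc^2}.
\]
This error contributes at most $C/(Nh)$. In the remaining integral,
\[
 \frac{\pi}{2n}\int_{h\le|c|\le1}\frac1c\,V_{-c}^*A(I+T_c)\,\partial_c(T_c^n)\,V_c\,dc,
\]
we integrate by parts, moving the derivative off $T_c^n$. Since $\|T_c^n\|\le1$, the
boundary terms are at most $C/(nh)$ and the new integrand is at most $C/(nc^2)$. The
claim follows.

By (\ref{eq.rep}),
\[
 S_{N+m}-S_N=J_N(h)-J_{N+m}(h)+\pi\int_{-h}^hV_{-c}^*A\sum_{j=N}^{N+m-1}T_c^j\,V_c\,dc .
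\]
The norm of the right-hand side is at most $C/(Nh)+Cmh$. Choose $h=(Nm)^{-1/2}$.\eop

\begin{lemma}\label{lem.abel}
As $\eps\uparrow1$, $\Omega(\eps)$ converges strongly to an operator $\Omega$ with
$\|\Omega\|\le\pi$ and $\exp\Omega=Y_1$.
\end{lemma}

\pf{ of Lemma \ref{lem.abel}} For real $\eps$ the operator $Y_\eps$ is unitary, so
$\|\Omega(\eps)\|\le\pi$. It therefore suffices to prove convergence on the range and
on the kernel of $I+Y_1$, whose sum is dense.

The function $f(z)=(1+z)\log z$, with $f(-1)=0$, is continuous on the unit circle.
Hence
\[
 \Omega(\eps)(I+Y_1)=f(Y_\eps)+\Omega(\eps)(Y_1-Y_\eps)\longrightarrow f(Y_1)
\]
in norm. This deals with the range.

If $Y_1x=-x$, then $u(s)=Y(s;1)x$ lies in the domain of $D$ and $Du=Au$. Thus
\[
 \|u\|\le\|Du\|=\|Au\|\le\|u\|,
\]
and equality holds throughout. This forces $u=\e^{is}a+\e^{-is}b$ with $a,b\in\cH$,
and $A^2u=-A^*Au=-u$. In particular $A(Du)=-u=D(Du)$. So $A$ and $D$ agree on both
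$u$ and $Du$, and hence on $\e^{is}a$ and $\e^{-is}b$. This means that $A(s)a=ia$ and
$A(s)b=-ib$ almost everywhere. It follows that $\Omega(\eps)x=i\pi\eps(a-b)$, which
converges.

The exponential is strongly continuous on bounded sets, so $\exp\Omega=Y_1$.\eop

\pf{ of Theorem \ref{th.unit}} We work with the normalized $A$. For $N\ge2$ and
$r=1-1/N$, summation by parts and Lemma \ref{lem.block} give
\[
 \|\Omega(r)-rS_N\|\le(1-r)\sum_{k\ge1}r^k\|S_k-S_N\|
 \le\frac CN\sum_{k\ge1}\e^{-k/N}\Big(\sqrt{\frac kN}+\sqrt{\frac Nk}\,\Big)\le C .
\]
Since $\|\Omega(r)\|\le\pi$, we conclude that $\|S_N\|\le C$ for all $N$. Together with
Lemma \ref{lem.abel}, this gives (\ref{eq.uerror}) for $q=1$.

For $q<1$, the truncation error of the original problem is
\[
 \sum_{k>N}q^k\Omega_k=q^{N+1}(1-q)\sum_{m\ge1}q^{m-1}(S_{N+m}-S_N).
\]
Its norm is at most $Cq^{N+1}$. By Lemma \ref{lem.block} and Jensen's inequality, it
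is also at most $Cq^{N+1}(N(1-q))^{-1/2}$. These two bounds give (\ref{eq.uerror}).

To prove strong convergence at $q=1$, we use Karamata's Tauberian argument (see
\cite{korevaar}). Fix $x\in\cH$. As $r\uparrow1$,
\begin{equation}\label{eq.kara}
 (1-r)\sum_{k\ge1}r^kg(r^k)\,S_kx\longrightarrow\Big(\int_0^1g\Big)\,\Omega x
\end{equation}
for every monomial $g(z)=z^j$. Indeed, the left-hand side is then
$\frac{1-r}{1-r^{j+1}}\,\Omega(r^{j+1})x$, and Lemma \ref{lem.abel} applies. Because
the $S_k$ are uniformly bounded, Weierstrass' theorem extends (\ref{eq.kara}) to all
continuous $g$.

Given $\beta>0$, choose a continuous $g\ge0$ with integral $1$ and support in
$[\e^{-1-\beta},\e^{-1}]$, and take $r=\e^{-1/N}$. The weights $(1-r)r^kg(r^k)$
vanish unless $N\le k\le(1+\beta)N$, and their sum tends to $1$. Lemma
\ref{lem.block} now gives
\[
 \limsup_{N\to\infty}\|S_Nx-\Omega x\|\le C\sqrt\beta\,\|x\| .
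\]
As $\beta$ is arbitrary, $S_Nx\to\Omega x$. The last two assertions of the theorem are
proved in the examples below.\eop

\subsection{Examples}

\noindent\textbf{Example 2 (revisited)}. First take $\phi=\pi/2$. At $\eps=1$, the
series (\ref{eq.ex2b}) converges, but not absolutely. At $\eps=i$ we have $X^2=0$, so
$Y_i=-I+i\pi X$ is similar to a Jordan block, and the series diverges. Both
alternatives of Theorem \ref{th.crit} therefore occur, and the criteria of that
theorem and of Corollary \ref{cor.abs} are different.

Next we show that (\ref{eq.uerror}) is sharp. Let
$R=\|\Omega(q)-\sum_{k\le N}q^k\Omega_k\|$ be the truncation error for $qA_\phi$. If
$q\le1/2$, take $\phi=\pi/2$. The sum in (\ref{eq.ex2c}) is alternating with
decreasing terms, so $R\ge\pi q^{N+1}(1-q^2)g_j\ge C^{-1}q^{N+1}N^{-1/2}$, as
required.

Now let $1/2\le q\le1$ and $\delta=1-q$. We have $1/w(\eps)=\sum_kP_k\eps^k$, where
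$P_k=P_k(\cos\phi)$ are the Legendre polynomials. The coefficient of $\sigma_x$ in
(\ref{eq.ex2}) shows that
\[
 R\ge\pi q\sin\phi\,|f(q)|,\qquad f(r)=\sum_{k\ge N}P_kr^k .
\]
For $q=1$ we interpret $f(1)$ as the limit as $r\uparrow1$. The three-term recurrence
for $P_k$ gives
\[
 w\,(wf)'=Nr^{N-1}(P_N-rP_{N-1}),\qquad f(0)=0 .
\]
Choose $\phi$ so that $P_N=0$. Using $w(r)\le1-r+\phi$ and Jensen's inequality, we get
\begin{equation}\label{eq.f}
 |f(q)|=\frac{N|P_{N-1}|}{w(q)}\int_0^q\frac{r^N}{w(r)}\,dr
 \ge\frac{|P_{N-1}|\,q^{N+1}}{2\,(\delta+1/N+\phi)^2}.
\end{equation}
For $1\le\nu\le(N+1)/2$, the $\nu$-th zero $\phi_\nu\in(0,\pi/2]$ of $P_N(\cos\phi)$
satisfies
\[
 \phi_\nu\asymp\nu/N,\qquad|P_N'(\cos\phi_\nu)|\asymp\nu^{-3/2}N^2
\]
\cite[Theorems 6.21.2 and 8.9.1]{szego}. At such a zero,
$NP_{N-1}=\sin^2\phi_\nu\,P_N'(\cos\phi_\nu)$, so $|P_{N-1}|\asymp\sqrt\nu/N$. Take
$\nu=\max(1,\lceil N\delta\rceil)$ and $\phi=\phi_\nu\asymp\delta+1/N$. Then
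(\ref{eq.f}) gives
\[
 R\ge\frac{q^{N+1}}{C\sqrt\nu}\ge\frac{q^{N+1}}{C\sqrt{1+N(1-q)}} .
\]

\medskip

\noindent\textbf{Example 3}. For each $N$, let $\phi(N)$ be the first zero of
$P_N(\cos\phi)$, and let $A=\bigoplus_{N\ge1}A_{\phi(N)}$. This is a norm-continuous,
skew-adjoint function with $q=1$. The estimate just proved, applied to the $N$-th
block, gives $\|\Omega-S_N\|\ge C^{-1}$ for every $N$. So the Magnus series converges
strongly but not in norm. This completes the proof of Theorem \ref{th.unit}.

\section{Discussion}\label{sec.5}

All the results above come from the representation (\ref{eq.rep}). In it, the
threshold $\pi$ reflects the lowest frequency of an antiperiodic function, and the
factor $k^{-1/2}$ is the width of the peak of $\|G_c\|^{k}$ at $c=0$. The decay of the
terms is what allows us to pass from analytic continuation to actual convergence at
$q=1$. In particular, for Schr\"odinger equations with bounded Hamiltonians, the
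strict inequality in the convergence theorem of \cite{mn,casas,lakos2} can be replaced
by $\int_0^t\|A\|\le\pi$. The convergence is in norm in finite dimension, and strong
in general.

The representation also gives information when $q>1$. By homogeneity,
(\ref{eq.rep}) holds for every bounded $A$ on $[0,\pi]$. Put $\theta=\|AG_0\|$, which
is at most $q$ after the change of time variable of section \ref{sec.3}. Since
$AT_c^{k-1}=(AG_c)^{k-1}A$ and $\|AG_c\|\le\theta\,\|DG_c\|\le\theta$, we have
\[
 \|\Omega_k\|\le C\,\theta^{k-2}\sup_s\|A(s)\|^2\qquad(k\ge2).
\]
So $\theta<1$ already suffices for convergence. For example, if
$u=\sum_{n\ \rm odd}\e^{ins}u_n$, then
\[
 \|Au\|\le\Big\|\int_0^\pi A^*A\Big\|^{1/2}\sum_n\|u_n\|
 \le\frac{\sqrt\pi}{2}\,\Big\|\int_0^\pi A^*A\Big\|^{1/2}\|Du\| .
\]
After rescaling time, the Magnus series of a bounded $A$ therefore converges whenever
$t\,\|\int_0^tA^*A\,ds\|<4$. In high dimension this condition allows arbitrarily
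large $q$.

Some questions remain. We have found $\Theta_k$ only up to a factor $1+O(1/k)$. The
matrices that attain it asymptotically grow in size with $k$ and are not
skew-Hermitian. For a fixed dimension at least two, or for skew-adjoint $A$, we obtain
the exact order $k^{-1/2}$ but not the best constant. Finally, one case at $q=1$ is
not decided by Theorems \ref{th.crit} and \ref{th.unit}: $\cH$ is
infinite-dimensional, $A$ is not skew-adjoint, and $-1$ is a point of the spectrum of
$Y(t)$ that is not a pole of the resolvent.

\begin{thebibliography}{99}

\bibitem{aco} H. Apel, T. Cubitt and E. Onorati, A sharper Magnus expansion bound
woven in binary branches, arXiv:2509.18312.

\bibitem{bcor} S. Blanes, F. Casas, J. A. Oteo and J. Ros, The Magnus expansion and
some of its applications, \emph{Phys. Rep.} 470 (2009), 151--238.

\bibitem{casas} F. Casas, Sufficient conditions for the convergence of the Magnus
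expansion, \emph{J. Phys. A} 40 (2007), 15001--15017; arXiv:0711.2381.

\bibitem{korevaar} J. Korevaar, \emph{Tauberian Theory: A Century of Developments},
Springer, 2004.

\bibitem{lakos1} G. Lakos, Convergence estimates for the Magnus expansion I. Banach
algebras, arXiv:1709.01791.

\bibitem{lakos2} G. Lakos, Convergence estimates for the Magnus expansion II.
$C^*$-algebras, arXiv:1910.03328.

\bibitem{lakos2a} G. Lakos, Convergence estimates for the Magnus expansion IIA.
$2\times2$ matrices with operator norm, arXiv:2304.03513.

\bibitem{magnus} W. Magnus, On the exponential solution of differential equations for
a linear operator, \emph{Comm. Pure Appl. Math.} 7 (1954), 649--673.

\bibitem{mp} B. Mielnik and J. Pleba\'nski, Combinatorial approach to
Baker--Campbell--Hausdorff exponents, \emph{Ann. Inst. H. Poincar\'e A} 12 (1970),
215--254.

\bibitem{mn} P. C. Moan and J. Niesen, Convergence of the Magnus series,
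\emph{Found. Comput. Math.} 8 (2008), 291--301.

\bibitem{mo} P. C. Moan and J. A. Oteo, Convergence of the exponential Lie series,
\emph{J. Math. Phys.} 42 (2001), 501--508.

\bibitem{remmert} R. Remmert, \emph{Classical Topics in Complex Function Theory},
Springer, 1998.

\bibitem{szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American
Mathematical Society, 1975.

\end{thebibliography}

\end{document}
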